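\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{openquestion}[theorem]{Open Question}
\newtheorem{lemma}{Lemma}[theorem]
\newtheorem*{main}{Main Theorem}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\T}{\mathbb T}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\Pow}{\mathcal P}
\newcommand{\Cn}{C^{(n)}}
\newcommand{\of}{\subseteq}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\forces}{\Vdash}
\newcommand{\ltk}{{<}\kappa}
\newcommand{\GCH}{\textup{GCH}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\coll}{coll}

\title{Indestructibility and the consistency strength of
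$\Cn$-supercompact cardinals\thanks{MSC: 03E35, 03E55. Keywords:
$\Cn$-supercompact cardinal, indestructibility, Prikry-type forcing,
Rudin--Frol\'\i k order.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
What does it cost to demand that supercompactness embeddings send their
critical point to a $\Sigma_n$-correct cardinal? In consistency strength,
nothing. After a forcing of size $\kappa$, any supercompact cardinal $\kappa$
becomes $\Cn$-supercompact for every $n$, and it stays so after all further
$\ltk$-directed closed forcing. Indeed, every strong limit cardinal of
cofinality above $\lambda\geq\kappa$ becomes the target of a
$\lambda$-supercompactness embedding. If one gives up indestructibility, then
$\Cn$-supercompactness for every $n$ can be had together with the \GCH.
\end{abstract}

Supercompact and extendible cardinals respond to forcing in opposite ways.
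Laver \cite{Lav} showed how to prepare a supercompact cardinal $\kappa$ so that
no $\ltk$-directed closed forcing harms it, whereas Bagaria, Hamkins,
Tsaprounis and Usuba \cite{BHTU} showed that extendibility admits no such
preparation. Bagaria \cite{Bag} introduced a hierarchy with features of both
notions. Let $\Cn$ be the closed unbounded class of $\theta$ with
$V_\theta\prec_{\Sigma_n}V$. A cardinal $\kappa$ is \emph{$\Cn$-supercompact}
if for every $\lambda>\kappa$ there is an elementary $j:V\to M$ with critical
point $\kappa$ such that $M^\lambda\of M$ and $\lambda<j(\kappa)\in\Cn$. The
same demand on $j(\kappa)$, when made of extendible cardinals, drives their
strength all the way up to Vop\v enka's Principle \cite{Bag}, and the resulting
$\Cn$-extendible cardinals are $\Cn$-supercompact \cite{Tsa}. On which side do
the $\Cn$-supercompact cardinals belong?

\begin{openquestion}\label{Open}
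Is a $\Cn$-supercompact cardinal stronger in consistency than a supercompact
cardinal? Can it be made Laver indestructible?
\end{openquestion}

The position of these cardinals in the large cardinal hierarchy was left open
in \cite[\S5]{Bag}. The forcing problem is raised by Hayut, Magidor and Poveda
\cite[\S5]{HMP}, who ask in particular whether one can add many Cohen subsets
to such a cardinal and preserve it. They prove that the least supercompact
cardinal need not be $C^{(1)}$-supercompact and, from stronger hypotheses, that
it can be $\Cn$-supercompact. The best upper bound that we know in the
literature is Poveda's: it suffices to have a supercompact cardinal that is
also superstrong with suitable targets in $\Cn$. For $n\geq1$ such a cardinal
is a limit of supercompact cardinals (see \cite[\S2.1]{Pov}). From much larger
cardinals, Poveda \cite{Pov} also obtains a model in which every supercompact
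cardinal is $C^{(1)}$-supercompact with inaccessible targets.
Indestructibility is the subject of Adam-Day's thesis \cite{AD}, whose positive
results, as far as we know, concern $n\leq2$ and assume more than a
supercompact cardinal.

We settle both halves of Question \ref{Open}, for all $n$ at once. The answer
to the first is \emph{no}, and the answer to the second is \emph{yes}.

\begin{main}
Let $\kappa$ be supercompact.
\begin{enumerate}
\item If $\kappa$ has the absorption property defined below, then for every
$\lambda\geq\kappa$ and every strong limit cardinal $\theta$ with
$\cf(\theta)>\lambda$, there is $j:V\to M$ with critical point $\kappa$,
$M^\lambda\of M$ and $j(\kappa)=\theta$. In particular, $\kappa$ is
$\Cn$-supercompact for every $n$.
\item There is a forcing of size $\kappa$ after which $\kappa$ is supercompact
with the absorption property, and remains so after any $\ltk$-directed closed
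forcing. Hence the existence of a cardinal that is indestructibly
$\Cn$-supercompact for every $n$ is equiconsistent with that of a supercompact
cardinal.
\item There is a class forcing extension in which the \GCH\ holds and $\kappa$
is $\Cn$-supercompact for every $n$.
\end{enumerate}
\end{main}

Each claim has a section to itself. One step has a parallel in the work of Apter and
Hamkins \cite{AH}, who were concerned with a quite different problem. Their
Incompatibility Theorem rests on the idea that, once $\kappa$ is prepared, one
may force an object into existence and then reflect it back, so as to learn
something about the model one started with. They reflect a failure of
level-by-level agreement. We reflect a generic thread through a tower of
ultrafilters, and what comes back is an ultrafilter lying above the whole
tower. Two devices from their main lemma also reappear. One is to follow a
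supercompactness ultrapower by a second embedding internal to it, which they
credit to Magidor; for $\Cn$-supercompactness, compare Poveda's use of tall
embeddings in \cite{Pov}. The other is to diagonalize in the ground model
against a term forcing, a notion due to Laver.

Let us fix the terminology. A \emph{$\lambda$-closed embedding with target
$\theta$} is an elementary $j:V\to M$ into a transitive class, with critical
point $\kappa$, such that $M^\lambda\of M$ and $j(\kappa)=\theta$. Our
embeddings are definable from set parameters, and their existence is expressed
in first-order terms by extenders, as in \cite[\S5]{Bag}. A target
$\theta>\lambda$ is regular in $M$, so it must have cofinality above $\lambda$.
We say that $\kappa$ \emph{has all targets} if for strong limit cardinals this
is the only restriction: whenever $\lambda\geq\kappa$ and $\theta$ is a strong
limit with $\cf(\theta)>\lambda$, there is a $\lambda$-closed embedding with
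target $\theta$. If this holds for singular $\theta$, then $\kappa$ \emph{has
all singular targets}.

\begin{observation}\label{Obs}
A cardinal with all singular targets is $\Cn$-supercompact for every $n$.
\end{observation}

\begin{proof}
Given $\lambda$, let $\theta$ be the supremum of the first $\lambda^+$ strong
limit cardinals in $\Cn$ above $\lambda^+$. Then $\theta\in\Cn$ is a singular
strong limit cardinal of cofinality $\lambda^+$.
\end{proof}

A \emph{$\kappa$-field} is a family $\B$ of subsets of a nonempty set $S$ that
contains $S$, is closed under complements and under unions of fewer than
$\kappa$ sets, and is complete as a Boolean algebra under inclusion. Suprema of
larger families need not be unions. We say that $\kappa$ \emph{absorbs} $\B$ if
there is a map $h:\Pow(\Pow(\B))\to\B$, preserving complements and unions of
fewer than $\kappa$ sets, such that for every maximal antichain $\A\of\B$ and
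every $a\in\A$,
\[
a\of h\bigl(\{x\of\B : x\cap\A=\{a\}\}\bigr).
\]
One should think of $h(A)$ as the truth value of the assertion that the
reflected copies of the generic filter lie in $A$. The \emph{absorption
property} states that $\kappa$ absorbs every $\kappa$-field.

\section{Hitting a prescribed target}

This section takes place in ZFC and establishes the first claim of the Main
Theorem.

\begin{theorem}[Target Theorem]\label{Target}
A supercompact cardinal with the absorption property has all targets.
\end{theorem}

It is easy to move $\kappa$ to $\theta$ by an iterated ultrapower, but closure
is lost at the first direct limit. We shall replace each intermediate direct
limit by a single ultrapower, into which the earlier ones embed without
disturbing the ordinals below their images of $\kappa$. This amounts to finding
upper bounds in the Rudin--Frol\'\i k order. Gitik \cite{Git20} proved it
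consistent that a countably complete ultrafilter has infinitely many
predecessors in that order, which by Goldberg \cite{Gol} cannot happen under
the Ultrapower Axiom. Hayut and Poveda \cite{HP} use iterated Prikry-type
forcing to obtain upper bounds in the Rudin--Keisler order. These constructions
are the closest relatives of ours. What we need in addition is to continue a
chain through any length while controlling the sizes of its members.

A \emph{tower of length $\xi$} consists of the following data:
\begin{itemize}
\item pairwise disjoint nonempty sets $X_\alpha$ for $\alpha<\xi$, called the
\emph{levels};
\item a $\kappa$-complete ultrafilter $U^s_\beta$ on $X_\beta$, whenever
$\alpha<\beta<\xi$ and $s\in X_\alpha$;
\item functions $\pi_\alpha:\bigcup_{\alpha\leq\beta<\xi}X_\beta\to X_\alpha$,
with $\pi_\alpha$ the identity on $X_\alpha$.
\end{itemize}
They must satisfy two requirements.
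\begin{itemize}
\item[(T1)] If $\alpha<\beta<\gamma<\xi$, $s\in X_\alpha$ and $A\of X_\gamma$,
then $A\in U^s_\gamma$ if and only if
$\{t\in X_\beta:A\in U^t_\gamma\}\in U^s_\beta$.
\item[(T2)] If $\alpha\leq\beta<\gamma<\xi$ and $t\in X_\beta$, then
$\{u\in X_\gamma:\pi_\alpha(u)=\pi_\alpha(t)\}\in U^t_\gamma$.
\end{itemize}
When adding a level, we tacitly replace it by a copy disjoint from the earlier
ones. Let $S$ be the union of the levels, and for $b\of S$ write
$b\in U^s_\beta$ to mean $b\cap X_\beta\in U^s_\beta$. Call $b$ \emph{open} if
$b\in U^s_\beta$ whenever $s\in b$ and $\beta$ is above the level of $s$. Call
$b$ \emph{clopen} if
\[
s\in b\iff b\in U^s_\beta
\]
for every $s\in S$ and every $\beta$ above the level of $s$. The clopen sets
are a Boolean form of tree Prikry forcing that makes sense for towers of any
length.

\begin{lemma}\label{Clopen}
The clopen sets of a tower form a $\kappa$-field $\B$. For each $\alpha<\xi$,
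the sets
\[
c_t=\pi_\alpha^{-1}\{t\}\ \cup\
\Bigl\{s\in\bigcup_{\eta<\alpha}X_\eta:\{t\}\in U^s_\alpha\Bigr\}
\qquad(t\in X_\alpha)
\]
are pairwise disjoint nonempty clopen sets and form a maximal antichain
$\A_\alpha$ of $\B$.
\end{lemma}

\begin{proof}
Closure under complements and unions of size less than $\kappa$ holds because
the $U^s_\beta$ are $\kappa$-complete ultrafilters. For completeness, put
\[
b'=b\cup\{s\in S: b\in U^s_\beta\text{ for some }\beta\}.
\]
If $b$ is open, then so is $b'$. To see this, suppose that $s\in X_\alpha$ and
$b\in U^s_\beta$, and let $\gamma>\alpha$ differ from $\beta$. If
$\gamma>\beta$, then $b\in U^t_\gamma$ for every $t\in b\cap X_\beta$, so
$b\in U^s_\gamma$ by (T1). If $\gamma<\beta$, then (T1) gives
$\{t\in X_\gamma:b\in U^t_\beta\}\in U^s_\gamma$, and this set is contained in
$b'$. In all cases $b'\in U^s_\gamma$.

Unions of open sets are open. Given a family of clopen sets, start with its
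union and iterate the operation $b\mapsto b'$, taking unions at limits. The
process stops at an open set $b$ with $b=b'$, and such a set is clopen. Any
clopen set containing some $b$ also contains $b'$, so we have reached the least
clopen upper bound of the family.

Next we check that $c_t$ is clopen. For $s$ at level $\alpha$ or above, the
required equivalence is immediate from (T2). For $s$ at a level $\eta<\alpha$
and $\beta>\eta$, we need that $c_t\in U^s_\beta$ exactly when
$\{t\}\in U^s_\alpha$. This is trivial if $\beta=\alpha$, and it is (T1) for
the levels $\eta<\beta<\alpha$ if $\beta<\alpha$. If $\beta>\alpha$, it is (T1)
for the levels $\eta<\alpha<\beta$, because $t$ is the only $t'\in X_\alpha$
with $c_t\in U^{t'}_\beta$.

The sets $c_t$ are plainly disjoint, and $t\in c_t$. A nonempty clopen set
meets all sufficiently high levels, so it has a point $u$ at level at least
$\alpha$, and then it meets $c_{\pi_\alpha(u)}$. So the antichain is maximal.
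\end{proof}

\begin{lemma}\label{Limit}
Suppose that a tower has limit length $\xi$ and that $\kappa$ absorbs its
clopen algebra $\B$. Then the tower extends to one of length $\xi+1$ with
$X_\xi=\Pow(\B)$.
\end{lemma}

\begin{proof}
Let $h$ witness the absorption. For $s\in S$, define
\[
U^s_\xi=\{A\of\Pow(\B):s\in h(A)\}.
\]
This is a $\kappa$-complete ultrafilter, since $h$ preserves complements and
unions of size less than $\kappa$. For $x\of\B$ and $\alpha<\xi$, let
$\pi_\alpha(x)=t$ if $x\cap\A_\alpha=\{c_t\}$, and let $\pi_\alpha(x)$ be an
arbitrary point of $X_\alpha$ if there is no such $t$.

The new instances of (T1) state that $s\in h(A)$ if and only if
$h(A)\in U^s_\beta$, and they hold because $h(A)$ is clopen. For (T2), let
$\alpha\leq\beta<\xi$, $t\in X_\beta$ and $t'=\pi_\alpha(t)$. Then
\[
t\in c_{t'}\of h\bigl(\{x:x\cap\A_\alpha=\{c_{t'}\}\}\bigr),
\]
so $\pi_\alpha(x)=t'$ for $U^t_\xi$-almost every $x$.
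\end{proof}

\begin{lemma}\label{Tall}
Suppose that $\kappa$ is strongly compact and has the absorption property, and
that $\theta>\kappa$ is a strong limit cardinal of uncountable cofinality
$\mu$. Then there is $i:V\to N$ with critical point $\kappa$ such that
$i(\kappa)=\theta$ and $N^\nu\of N$ whenever $\nu\leq\kappa$ and $\nu<\mu$.
\end{lemma}

\begin{proof}
We build a tower of length $\mu$ whose levels have size less than $\theta$,
together with an increasing sequence of cardinals $\theta_\alpha<\theta$.
Begin with $X_0=\{s_0\}$.

Given the tower up to and including level $\alpha$, choose
$\theta_\alpha\geq\kappa+|X_\alpha|$ above the earlier $\theta_\beta$ and above
the $\alpha$th term of a fixed cofinal $\mu$-sequence in $\theta$. Choose a
fine $\kappa$-complete ultrafilter $U$ on $P_\kappa\theta_\alpha$, and let
$X_{\alpha+1}=X_\alpha\times P_\kappa\theta_\alpha$. For $t\in X_\alpha$, let
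$U^t_{\alpha+1}$ be the copy of $U$ concentrating on
$\{t\}\times P_\kappa\theta_\alpha$. For $s$ at a lower level, declare
\[
A\in U^s_{\alpha+1}\iff\{t\in X_\alpha:A\in U^t_{\alpha+1}\}\in U^s_\alpha.
\]
Put $\pi_\eta(t,y)=\pi_\eta(t)$ for $\eta\leq\alpha$. The new instances of (T1)
and (T2) with $\beta=\alpha$ hold by definition, and those with $\beta<\alpha$
follow from the old instances with $\gamma=\alpha$.

At a limit $\xi<\mu$, apply Lemma \ref{Limit}. The union $S$ of the earlier
levels has size less than $\theta$, since $\xi<\cf(\theta)$, and therefore
$|X_\xi|\leq2^{2^{|S|}}<\theta$. This completes the construction.

For $0<\alpha<\mu$, let $j_\alpha:V\to N_\alpha$ be the ultrapower by
$U_\alpha=U^{s_0}_\alpha$, and let $\kappa_\alpha=j_\alpha(\kappa)$. Since
$|\kappa_\alpha|\leq\kappa^{|X_\alpha|}$, we have $\kappa_\alpha<\theta$. By
fineness, the function $(t,y)\mapsto y$ represents in $N_{\alpha+1}$ a superset
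of $j_{\alpha+1}[\theta_\alpha]$ of order type less than $\kappa_{\alpha+1}$.
So $\theta_\alpha<\kappa_{\alpha+1}$, and thus
$\sup_\alpha\kappa_\alpha=\theta$.

Suppose that $0<\alpha<\beta<\mu$. For every $t\in X_\alpha$, the map
$\pi_\alpha$ is $U^t_\beta$-almost everywhere equal to $t$, by (T2). By (T1) it
therefore projects $U_\beta$ to $U_\alpha$, and we obtain an elementary
embedding
\[
k_{\alpha\beta}:N_\alpha\to N_\beta,\qquad[f]\mapsto[f\circ\pi_\alpha],
\]
with $k_{\alpha\beta}\circ j_\alpha=j_\beta$. These embeddings commute. Indeed,
for $\gamma>\beta$ the equation $\pi_\alpha(\pi_\beta(u))=\pi_\alpha(u)$ holds
$U^t_\gamma$-almost everywhere for each $t\in X_\beta$, and hence
$U_\gamma$-almost everywhere.

The essential point is that $k_{\alpha\beta}$ is the identity on
$\kappa_\alpha$. Suppose that $f:X_\alpha\to\kappa$ and
$[g]<[f\circ\pi_\alpha]$ in $N_\beta$. By (T1) and (T2), for $U_\alpha$-almost
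every $t$ we have $g(u)<f(t)$ for $U^t_\beta$-almost every $u$. For such $t$,
the $\kappa$-completeness of $U^t_\beta$ makes $g$ almost everywhere constant,
say with value $\bar g(t)$. By (T1) again, $[g]=k_{\alpha\beta}([\bar g])$.
Thus $k_{\alpha\beta}[\kappa_\alpha]$ is an initial segment of the ordinals, as
required.

Let $N$ be the direct limit of the $N_\alpha$, with maps
$k_\alpha:N_\alpha\to N$ and $i:V\to N$. It is well-founded because $\mu$ is
regular and uncountable, and we take it to be transitive. By the previous
paragraph, $k_\alpha$ is the identity on $\kappa_\alpha$. Every ordinal below
$i(\kappa)$ is $k_\alpha(\eta)$ for some $\alpha$ and $\eta<\kappa_\alpha$, so
$i(\kappa)=\sup_\alpha\kappa_\alpha=\theta$, and $i$ has critical point
$\kappa$.

Finally, let $\nu\leq\kappa$ and $\nu<\mu$. Any $\nu$-sequence from $N$ has the
form $\langle k_\alpha(x_\eta):\eta<\nu\rangle$ for a single $\alpha$. Being an
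ultrapower by a $\kappa$-complete ultrafilter, $N_\alpha$ is closed under
$\kappa$-sequences, so it contains $\langle x_\eta:\eta<\nu\rangle$. Since
$\nu<\kappa_\alpha$, the image of this sequence under $k_\alpha$ is the given
one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Target}]
Let $\lambda\geq\kappa$, and let $\theta$ be a strong limit cardinal with
$\cf(\theta)>\lambda$. Let $j_0:V\to M$ be the ultrapower by a normal fine
measure on $P_\kappa\lambda$. Then $\lambda<j_0(\kappa)<\theta$, because
$|j_0(\kappa)|\leq2^{2^\lambda}$. In $M$, the cardinal $j_0(\kappa)$ is
supercompact with the absorption property, and $\theta$ is a strong limit of
cofinality above $\lambda$. Lemma \ref{Tall}, applied in $M$, gives $i:M\to N$
with critical point $j_0(\kappa)$ and $i(j_0(\kappa))=\theta$, where $N\of M$
is closed under $\lambda$-sequences in $M$. As $M^\lambda\of M$, it is closed
under $\lambda$-sequences in $V$. So $i\circ j_0$ is a $\lambda$-closed
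embedding with target $\theta$.
\end{proof}

\section{Absorption with indestructibility}

We turn to forcing the absorption property.

\begin{theorem}\label{Prep}
If $\kappa$ is supercompact, then there is a forcing $\P$ of size $\kappa$ such
that in every extension by $\P*\dot\Q$, where $\dot\Q$ is forced to be a
$\ltk$-directed closed poset, $\kappa$ is supercompact and has the absorption
property.
\end{theorem}

The preparation is Gitik's Easton support iteration of Prikry-type forcing
\cite{Git86}, \cite[\S6]{Git10}, guided by a Laver function in the manner of
Gitik and Shelah \cite{GS} and of Apter and Gitik \cite{AG}. We recall the
definitions.

A \emph{$\gamma$-Prikry poset} is a forcing preorder $(\Q,\leq)$ with a second
preorder ${\leq^*}\of{\leq}$, called direct extension, having two properties.
Every condition has a direct extension deciding any given statement, and every
$\leq^*$-descending sequence of length less than $\gamma$ has a $\leq^*$-lower
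bound. Such forcing adds no bounded subsets of $\gamma$. We shall use three
examples.
\begin{itemize}
\item Any ${<}\gamma$-closed poset is $\gamma$-Prikry, with $\leq^*$ equal to
$\leq$.
\item A $\kappa$-field $\B$ is forcing equivalent to the $\kappa$-Prikry poset
$\B^\sharp=\{(s,b):s\in b\in\B\}$. Here $(s',b')\leq(s,b)$ if $b'\of b$, and
the extension is direct if also $s'=s$. A statement with Boolean value $c$ is
decided by whichever of $(s,b\cap c)$ and $(s,b\setminus c)$ is a condition,
and lower bounds are given by intersections.
\item A two-step iteration of $\gamma$-Prikry posets is $\gamma$-Prikry, where
$(q',\dot r')\leq^*(q,\dot r)$ if $q'\leq^*q$ and
$q'\forces\dot r'\leq^*\dot r$. To decide a statement, first name a direct
extension of $\dot r$ that decides it, and then directly extend $q$ to decide
which way.
\end{itemize}

A \emph{Prikry iteration} $\P_\delta$ is given by a set $\Gamma\of\delta$ of
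infinite cardinals, the \emph{stages}, and for each $\gamma\in\Gamma$ a
$\P_\gamma$-name $\dot\Q_\gamma$ for a $\gamma$-Prikry poset. A condition in
$\P_\alpha$ is a function $p$ with $\dom(p)\of\Gamma\cap\alpha$, such that
$\dom(p)\cap\iota$ is bounded in $\iota$ for every inaccessible $\iota$, and
each $p(\gamma)$ belongs to a fixed full set of names for elements of
$\dot\Q_\gamma$. We put $q\leq p$ if $\dom(q)\supseteq\dom(p)$,
\[
q\res\gamma\forces q(\gamma)\leq p(\gamma)\quad\text{for all }\gamma\in\dom(p),
\]
and $q\res\gamma\forces q(\gamma)\leq^*p(\gamma)$ for all but finitely many
$\gamma\in\dom(p)$. If there are no exceptions, then $q\leq^*p$. Nothing is
required of $q$ outside $\dom(p)$. We always assume that
$|\P_{\gamma+1}|<\gamma'$ for stages $\gamma<\gamma'$. Note that if
$a\leq q\res\alpha$ in $\P_\alpha$, then $a\cup q\res[\alpha,\delta)\leq q$.
Thus $\P_\alpha$ is a complete suborder of $\P_\delta$. Also,
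$\P_\gamma*\dot\Q_\gamma$ is dense in $\P_{\gamma+1}$.

The first lemma is Gitik's proof of the Prikry property, recast as a statement
about term forcing. We give the argument because this is the form we need.

\begin{lemma}\label{Term}
Let $\P_\delta$ be a Prikry iteration, let $\beta$ be zero or the successor of
a stage, and let $\beta^*$ be the least stage that is at least $\beta$. Let
$\T$ be the set of conditions with domain disjoint from $\beta$, ordered by
$\leq^*$.
\begin{enumerate}
\item Descending sequences in $\T$ of length less than $\beta^*$ have lower
bounds.
\item For every $r\in\T$ and every statement $\sigma$ of the forcing language,
some $r'\leq^*r$ in $\T$ \emph{reduces} $\sigma$, meaning that $a\cup r'$
decides $\sigma$ for all $a$ in some maximal antichain of $\P_\beta$.
\item Every bounded subset of $\beta^*$ in the extension by $\P_\delta$ lies in
the extension by $\P_\beta$.
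\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take the union of the domains of the given conditions $r_i$. This is a
legal domain, since any inaccessible with a member of the union below it
exceeds $\beta^*$. Define the lower bound $r$ by recursion. The part
$r\res\gamma$ directly extends every $r_i\res\gamma$, so it forces that the
$r_i(\gamma)$, where defined, are $\leq^*$-descending. Let $r(\gamma)$ name a
$\leq^*$-lower bound.

For (2), write $\sigma^0$ for $\sigma$ and $\sigma^1$ for $\neg\sigma$. Say
that $q\leq r$ is \emph{direct from $\alpha$ on} if
$q\res\gamma\forces q(\gamma)\leq^*r(\gamma)$ for all
$\gamma\in\dom(r)\setminus\alpha$. For $\beta\leq\alpha\leq\delta$ and $e<2$,
the set
\[
E^e_\alpha=\{q\res\alpha: q\leq r\text{ is direct from $\alpha$ on and }
q\forces\sigma^e\}
\]
is open in $\P_\alpha$.

We need a way of mixing conditions. Suppose that $\alpha$ is zero or the
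successor of a stage, and that $c\leq r\res\alpha$ in $\P_\alpha$. Suppose that
the conditions $q_i\leq r$ are direct from $\alpha$ on, and that the
$q_i\res\alpha$ enumerate without repetition a maximal antichain below $c$. Let
$t$ have domain $\bigcup_i\dom(q_i)\setminus\alpha$, which is legal because
$|\P_\alpha|$ is less than every later stage. Let $t(\gamma)$ be a name that
$q_i\res\alpha$ forces to equal $q_i(\gamma)$ whenever $\gamma\in\dom(q_i)$.
Then $(q_i\res\alpha)\cup t\leq q_i$ for each $i$. For
$\alpha\leq\gamma\leq\delta$, the conditions
$((q_i\res\alpha)\cup t)\res\gamma$ are predense below $(c\cup t)\res\gamma$,
since the part below $\alpha$ of any extension can be strengthened to lie below
some $q_i\res\alpha$. It follows that $c\cup t$ extends $r$ and is direct from
$\alpha$ on, and that it forces whatever all the $q_i$ force.

Define $r^*\leq^*r$, with the same domain, as follows. For $\gamma\in\dom(r)$,
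let $r^*(\gamma)$ name a direct extension of $r(\gamma)$ that decides, for both
values of $e$, whether the generic filter on $\P_{\gamma+1}$ meets
$E^e_{\gamma+1}$.

We claim that $E^0_\beta\cup E^1_\beta$ is dense in $\P_\beta$. Given
$a\in\P_\beta$, take $q\leq a\cup r^*$ forcing some $\sigma^e$. Then
$q\in E^e_\delta$. Let $\alpha\geq\beta$ be least with
$q\res\alpha\in E^e_\alpha$, and suppose for a contradiction that
$\alpha>\beta$. There are only finitely many $\gamma\in\dom(r)\cap\alpha$ at
which $q\res\gamma$ fails to force $q(\gamma)\leq^*r(\gamma)$. If there were
none, then a witness to $q\res\alpha\in E^e_\alpha$ would also witness
$q\res\beta\in E^e_\beta$. So there is a largest such $\gamma$, and the same
witness shows that $q\res(\gamma+1)\in E^e_{\gamma+1}$.

Since $q\res\gamma\forces q(\gamma)\leq r^*(\gamma)$, it forces that
$r^*(\gamma)$ made the positive decision about $E^e_{\gamma+1}$. Hence this
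open set is dense below
$c=q\res\gamma\cup\{\langle\gamma,r^*(\gamma)\rangle\}$. Choose a maximal
antichain below $c$ inside it, and mix the witnesses. The resulting condition
$c\cup t\leq r$ forces $\sigma^e$. It is direct from $\gamma$ on, because its
value at $\gamma$ is $r^*(\gamma)$. So $q\res\gamma\in E^e_\gamma$, contrary to
the minimality of $\alpha$. Therefore $\alpha=\beta$, which proves the claim.

Now mix the witnesses for a maximal antichain contained in
$E^0_\beta\cup E^1_\beta$, with $c$ the empty condition. The resulting $t$ is
the desired $r'$.

For (3), let $\dot x$ name a subset of $\eta<\beta^*$ and let $p$ be any
condition. By (1) and (2), some $r'\leq^*p\res[\beta,\delta)$ in $\T$ reduces
all the statements $\zeta\in\dot x$ for $\zeta<\eta$. Then
$(p\res\beta)\cup r'$ extends $p$ and forces that $\dot x$ can be computed from
the generic filter on $\P_\beta$.
\end{proof}

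Now let $\kappa$ be supercompact. By Laver \cite{Lav}, there is
$\ell:\kappa\to V_\kappa$ such that for every $\lambda\geq\kappa$ and
$x\in H_{\lambda^+}$, the ultrapower $j$ by some normal fine measure on
$P_\kappa\lambda$ has $j(\ell)(\kappa)=x$. Define the Prikry iteration
$\P=\P_\kappa$ by recursion. An ordinal $\gamma<\kappa$ is a stage if
$\gamma=\beth_\gamma$, $\ell[\gamma]\of V_\gamma$, and $\P_\alpha\in V_\gamma$
for all $\alpha<\gamma$. If $\ell(\gamma)$ is a pair whose first entry is a
$\P_\gamma$-name for a $\gamma$-Prikry poset, then $\dot\Q_\gamma$ is that
name. Otherwise the forcing at stage $\gamma$ is trivial. The full sets of
names are chosen in $V_\kappa$. The stages form a club in $\kappa$, and
$\P\of V_\kappa$. As $\kappa$ is Mahlo, the usual $\Delta$-system argument for
Easton supports shows that $\P$ is $\kappa$-c.c.

Theorem \ref{Prep} is contained in the following lemma.

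\begin{lemma}\label{Lift}
Let $W=V[G][K]$ be an extension by $\P*\dot\Q$, with $\dot\Q$ forced to be
$\ltk$-directed closed, and let $\B$ be a $\kappa$-field in $W$. Then in $W$,
the cardinal $\kappa$ absorbs $\B$ and is supercompact.
\end{lemma}

\begin{proof}
Choose a name $\dot\B$ for $\B$ that is forced outright to be a $\kappa$-field,
and let $\dot\R$ be a $\P$-name for the $\kappa$-Prikry poset
$\Q*\dot\B^\sharp$. Let $\lambda=\beth_\lambda$ be any singular cardinal such
that these names lie in $V_\lambda$ and $\cf(\lambda)>|\P*\dot\R|$. Solovay
\cite{Sol} proved that the \GCH\ holds at singular strong limit cardinals above
a strongly compact cardinal, so $2^\lambda=\lambda^+$. Since the forcing is
small, $W$ has the same $\lambda^+$ and satisfies $\lambda^{\ltk}=\lambda$,
$2^\lambda=\lambda^+$ and $2^{|\B|}<\lambda$. We may therefore fix in $V$ a
sequence $\langle\dot A_\xi:\xi<\lambda^+\rangle$ of $\P*\dot\Q$-names that is
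forced to enumerate, without repetition, all subsets of $P_\kappa\lambda$ and
all subsets of $\Pow(\dot\B)$.

Take a $\lambda$-supercompactness ultrapower $j:V\to M$ with
$j(\ell)(\kappa)=\langle\dot\R,\lambda\rangle$. Since $V_\lambda\of M$, the
model $M$ agrees that $\dot\R$ names a $\kappa$-Prikry poset. So $\kappa$ is a
stage of $j(\P)$, the poset $j(\P)_{\kappa+1}$ is equivalent to $\P*\dot\R$,
and the next stage is above $\lambda$. In $M$, regard $j(\P*\dot\Q)$ as a
Prikry iteration of length $j(\kappa)+1$, with $j(\dot\Q)$ at its last stage.
Let $\T$ be its term poset for $\beta=\kappa+1$. By Lemma \ref{Term} and the
closure of $M$, every descending sequence in $\T$ of length less than
$\lambda^+$, taken in $V$, has a lower bound.

Because $M$ contains the restriction of $j$ to any set of size $\lambda$, we
can form two names there. First, a generic filter for $j(\P)$ determines a
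generic $G*K\of\P*\dot\Q$. The interpretations of the names $j(\dot q)$, for
$(p,\dot q)\in G*K$, form a directed set, since $j(p)=p$ for $p\in\P$. This set
has size less than $j(\kappa)$. Let $\dot m$ name a lower bound for it in
$j(\dot\Q)$, and let $r_0=\{\langle j(\kappa),\dot m\rangle\}\in\T$. Second, a
generic filter $H$ for $j(\P*\dot\Q)$ determines at stage $\kappa$ a generic
ultrafilter $g\of\B$. Let $\dot z$ name the set
\[
\{j(\tau)^H:\tau^{G*K}\in g\},
\]
where $\tau$ ranges over a full set, in $V_\lambda$, of names for elements of
$\dot\B$.

Working in $V$, use Lemma \ref{Term} to build a descending sequence
$\langle r_\xi:\xi<\lambda^+\rangle$ in $\T$, starting with $r_0$, such that
$r_{\xi+1}$ reduces both of the statements
\[
\dot z\in j(\dot A_\xi)\qquad\text{and}\qquad j[\lambda]\in j(\dot A_\xi).
\]

Suppose now that $g\of\B$ is $W$-generic, and let $F\of j(\P)_{\kappa+1}$ be
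the generic filter given by $G*K*g$. In $W[g]$, define
\[
D=\{A_\xi\of\Pow(\B)^W:\ a\cup r_{\xi+1}\forces\dot z\in j(\dot A_\xi)
\text{ for some }a\in F\}.
\]
For any $\zeta<\lambda^+$, the condition $r_\zeta$ is compatible with every
member of $F$. By forcing over $W[g]$ we can thus obtain an $M$-generic
$H\of j(\P*\dot\Q)$ that extends $F$ and contains $r_\zeta$. Since $r_0\in H$,
the embedding lifts to $j_H:W\to M[H]$, and $\dot z^H=j_H[g]$. For $\xi<\zeta$,
the filter $F$ meets the antichain witnessing the reduction by $r_{\xi+1}$, so
whenever $A_\xi\of\Pow(\B)^W$ we have
\[
A_\xi\in D\iff j_H[g]\in j_H(A_\xi).
\]
Any family in $W$ of at most $\lambda$ sets has its indices bounded in
$\lambda^+$, and so a single embedding $j_H$ computes $D$ on the entire family.
Consequently $D$ is an ultrafilter on $\Pow(\Pow(\B))^W$, closed under
intersections of sequences from $W$ of length less than $\kappa$. Moreover, if
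$\A\in W$ is a maximal antichain of $\B$ and $a\in\A\cap g$, then
\[
j_H[g]\cap j_H(\A)=j_H[g\cap\A]=\{j_H(a)\},
\]
and therefore $\{x\in\Pow(\B)^W:x\cap\A=\{a\}\}\in D$.

The definition of $D$ uses only $g$ and parameters in $W$, so it provides a
$\B$-name $\dot D\in W$ for which all of this is forced. In $W$, let $h(A)$ be
the Boolean value of $\check A\in\dot D$. Then $h$ preserves complements. It
takes unions of size less than $\kappa$ to suprema, and in a $\kappa$-field
these are unions. Each $a\in\A$ forces that $\{x:x\cap\A=\{a\}\}\in\dot D$,
which is the remaining requirement. So $\kappa$ absorbs $\B$.

For supercompactness, run the argument with $\B$ the two-element algebra, so
that $F\in W$. Let $U\in W$ consist of those $A_\xi\of P_\kappa\lambda$ for
which $a\cup r_{\xi+1}\forces j[\lambda]\in j(\dot A_\xi)$ for some $a\in F$.
On any $\lambda$ many sets, $U$ agrees with the ultrafilter derived from some
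$j_H$ and $j[\lambda]$. Hence $U$ is a normal fine $\kappa$-complete
ultrafilter on $P_\kappa\lambda$ in $W$. As $\lambda$ may be taken arbitrarily
large, $\kappa$ is supercompact there.
\end{proof}

Theorems \ref{Target} and \ref{Prep} together answer Question \ref{Open}.

\begin{corollary}\label{Indes}
After forcing with $\P$, the cardinal $\kappa$ has all targets, and this is
indestructible by $\ltk$-directed closed forcing. In particular, $\kappa$ is
$\Cn$-supercompact for every $n$, and remains so after adding any number of
Cohen subsets to $\kappa$.
\end{corollary}

\begin{corollary}
For each $n$, the following are equiconsistent over \textup{ZFC}.
\begin{enumerate}
\item There is a supercompact cardinal.
\item There is a $\Cn$-supercompact cardinal.
\item There is a cardinal $\kappa$ that has all targets, indestructibly by
$\ltk$-directed closed forcing, and that is both the least strongly compact
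cardinal and the largest inaccessible cardinal.
\end{enumerate}
\end{corollary}

\begin{proof}
Statement (3) implies (2) by Observation \ref{Obs}, and (2) implies (1). Given
a supercompact $\kappa$, cut the universe at the first inaccessible above
$\kappa$, if there is one, and force with $\P$. In view of Corollary
\ref{Indes}, we need only see that no smaller cardinal is strongly compact in
$V[G]$.

Ordinary Prikry forcing at $\kappa$ over $V[G]$ is $\kappa$-Prikry. It turns
the ordinals below $\kappa^+$ of former cofinality $\kappa$ into a
non-reflecting stationary set of ordinals of cofinality $\omega$. Since $\ell$
anticipates this forcing, there are unboundedly many stages $\gamma$ for which
$\gamma^+$ has such a subset in $V[G_{\gamma+1}]$. By Lemma \ref{Term}(3), it
stays stationary and non-reflecting in $V[G]$. No such set can exist on a
regular cardinal above a strongly compact cardinal.
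\end{proof}

A model of (3) has no extendible cardinals, so Vop\v enka's Principle fails in
it. It exhibits the coincidence of the least supercompact with the least
$\Cn$-supercompact cardinal, found in \cite{HMP}, from the optimal hypothesis.
If instead we keep the inaccessibles above $\kappa$, then each of them is a
target. Thus a $C^{(1)}$-supercompact cardinal with inaccessible targets
requires in consistency only a supercompact cardinal and a proper class of
inaccessibles.

One might hope to use the Laver preparation in place of $\P$, but this cannot
work in general. By Hamkins's Gap Forcing Theorem \cite{Ham}, after a set
forcing with a gap below $\kappa$, such as Laver's, every $\lambda$-closed
embedding restricts to a $\lambda$-closed embedding of the ground model.
Membership in $C^{(1)}$ means being a fixed point of the $\beth$ function, and
this is downward absolute. So in the model of \cite{HMP} where $\kappa$ is
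supercompact but not $C^{(1)}$-supercompact, no forcing of that kind makes it
$C^{(1)}$-supercompact.

\section{Singular targets with the GCH}

An indestructible supercompact cardinal is incompatible with the \GCH, since a
failure can be forced above it and then reflected. Following the example of
\cite{AH}, we can still keep the \GCH\ if we ask the preparation to anticipate
only those posets that preserve it. These turn out to be enough.

\begin{theorem}\label{GCHthm}
If the \GCH\ holds and $\kappa$ is supercompact, then there is a forcing of
size $\kappa$ after which the \GCH\ holds and $\kappa$ has all singular
targets.
\end{theorem}

Menas \cite{Men} showed that the \GCH\ can be obtained by class forcing while
preserving a supercompact cardinal. So Theorem \ref{GCHthm} and Observation
\ref{Obs} give the last claim of the Main Theorem. In particular, any
$\Cn$-supercompact cardinal is $\Cn$-supercompact in some extension satisfying
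the \GCH.

\begin{lemma}\label{GCHprep}
Under the hypotheses of Theorem \ref{GCHthm}, there is a forcing of size
$\kappa$ after which the \GCH\ holds, $\kappa$ is supercompact, and $\kappa$
absorbs every $\kappa$-field that forces the \GCH.
\end{lemma}

\begin{proof}
Define the stages by the same recursion as before. At stage $\gamma$, let
$\dot\R_\gamma$ be the poset supplied by $\ell$, or trivial forcing if there is
none, and force with $\dot\R_\gamma*\dot\CC_\gamma$. Here $\CC_\gamma$ is
trivial if the extension $V'$ by $\P_\gamma*\dot\R_\gamma$ satisfies the \GCH\
at all cardinals from $|\gamma|$ on. Otherwise it is
$\coll(\gamma^+,\nu^+)$ as computed in $V'$, where
$\nu=\max(\gamma,|\P_\gamma*\dot\R_\gamma|)$ is computed in $V$. The stage
$\gamma$ forcing is $\gamma$-Prikry, and again $\P\of V_\kappa$ is
$\kappa$-c.c.

We check that $V[G_{\gamma+1}]$ satisfies the \GCH\ from $|\gamma|$ on when the
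collapse is used. By counting names, $2^{|\eta|}=(\eta^+)^V$ in $V'$ for every
$V$-cardinal $\eta\geq\nu$. So $\CC_\gamma$ has size $\nu^+$. It adds no
subsets of $\gamma$ and makes $\nu^+$ have size $\gamma^+$, which gives
$2^{|\gamma|}=\gamma^+$. Counting names once more gives the \GCH\ at all larger
cardinals.

If $\gamma'$ is the next stage, then $\gamma'$ is a strong limit cardinal in
$V[G_{\gamma+1}]$, and by Lemma \ref{Term}(3) the rest of the iteration adds no
bounded subsets to it. So $V[G]$ satisfies the \GCH\ in the interval
$[\gamma,\gamma')$, and for the same reason below the first stage. Since the
stages form a club, this covers all infinite cardinals below $\kappa$. From
$\kappa$ on, the \GCH\ holds because $|\P|=\kappa$.

Now let $\B\in V[G]$ be a $\kappa$-field that forces the \GCH, with a name
forced outright to be such. Choose $\lambda$ and $j:V\to M$ as in Lemma
\ref{Lift}, with $\Q$ trivial. Every extension of $M$ by $\P*\dot\B^\sharp$
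satisfies the \GCH. Below $\lambda$ this is because $V_\lambda\of M$, and from
$\lambda$ on it is because the forcing is small. Hence $\dot\CC_\kappa$ is
forced to be trivial in $j(\P)$, and $j(\P)_{\kappa+1}$ is equivalent to
$\P*\dot\B^\sharp$. The proof of Lemma \ref{Lift} now applies without change.
\end{proof}

\begin{lemma}\label{GCHtower}
Assume the \GCH. If a tower built as in Lemma \ref{Tall} has limit length
$\xi<\kappa$, then its clopen algebra $\B$ forces the \GCH.
\end{lemma}

\begin{proof}
Let $\rho=\sup_{\alpha<\xi}\theta_\alpha$. Then $|S|\leq\rho$ and
$|\B|\leq2^\rho$. A generic $g\of\B$ selects for each $\alpha<\xi$ the point
$u=(t,y_\alpha)\in X_{\alpha+1}$ with $c_u\in g$.

We claim that $\rho=\bigcup_{\alpha<\xi}y_\alpha$. Given $\eta<\rho$ and a
nonempty clopen $b$, choose $\alpha$ so large that $\eta<\theta_\alpha$ and $b$
contains some $t\in X_\alpha$. Since $b\in U^t_{\alpha+1}$, fineness provides
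$u=(t,y)\in b$ with $\eta\in y$. The set $b\cap c_u$ is nonempty and forces
$\eta\in y_\alpha$. This proves the claim, and so $|\rho|\leq\kappa$ in $V[g]$.

As $\B^\sharp$ is $\kappa$-Prikry, no bounded subsets of $\kappa$ are added.
Thus $\kappa$ is still a cardinal and the \GCH\ persists below it. Every
cardinal of $V[g]$ from $\kappa$ on has the form $|\eta|$ for a $V$-cardinal
$\eta\geq\rho$. In $V$ there are at most $(2^\rho)^\eta=\eta^+$ functions from
$\eta$ to $\B$, so $2^{|\eta|}=|\eta|^+$ in $V[g]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GCHthm}]
Work in the model of Lemma \ref{GCHprep}. When $\omega<\cf(\theta)<\kappa$, the
construction in Lemma \ref{Tall} needs to absorb only the algebras of Lemma
\ref{GCHtower}. So the conclusion of Lemma \ref{Tall} holds for all strong
limit cardinals $\theta>\kappa$ of such cofinality.

Let $\lambda\geq\kappa$, and let $\theta$ be a singular strong limit cardinal
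of cofinality $\mu>\lambda$. This time take $j_0:V\to M$ to be a
$\mu$-supercompactness ultrapower. Then $\mu<j_0(\kappa)<\theta$, and in $M$
the cardinal $\theta$ is a strong limit of cofinality $\mu$. By the previous
paragraph applied in $M$, there is $i:M\to N$ with critical point $j_0(\kappa)$
and $i(j_0(\kappa))=\theta$, where $N$ is closed under $\lambda$-sequences in
$M$. As before, $i\circ j_0$ is a $\lambda$-closed embedding with target
$\theta$.
\end{proof}

Our preparation destroys every strongly compact cardinal below $\kappa$, and so
it treats only one cardinal at a time. Poveda \cite{Pov} handles many cardinals
simultaneously, but from far stronger hypotheses. We do not know whether a
second cardinal really brings additional strength.

\begin{question}
Is the existence of two $C^{(1)}$-supercompact cardinals equiconsistent with
the existence of two supercompact cardinals?
\end{question}

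\end{document}
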